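\documentclass[11pt,a4paper]{article}
\usepackage[margin=0.95in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\rk}{\operatorname{rank}}
\newcommand{\msr}{\operatorname{msr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathsf T}
\newcommand{\one}{\mathbf 1}

\title{Triangle-free Rank--Ramsey graphs at every order:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lu, Wu and Zhou proved that for every $n$ there is a triangle-free graph
$H_n$ of order $n$ such that $A_{H_n}+I$ has rank at most $3n^{3/4}$ over
every field. Their theorem also determines the rank and the Lov\'asz number
of $H_n$ asymptotically, gives its minimum semidefinite rank exactly, and
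makes $H_n$ Hamiltonian for large $n$. We give a short proof of the whole
statement, with the same constants. We apply their ordered lift to
projective planes of odd order. Both bounds on the Lov\'asz number then
follow from one mixing inequality, and an Euler tour of the incidence graph
yields cycles of the required lengths. A single family of Hamiltonian graphs
covers all orders $n\ge916$.
\end{abstract}

\section{Introduction and main result}

The Rank--Ramsey problem of Beniamini, Linial and Shraibman~\cite{BLS}
asks how low the rank of $A_G+I$ can be when the graph $G$ has no large
clique. Here $A_G$ is the adjacency matrix, and all graphs are finite and
simple. The \emph{complement rank} of $G$ over a field $\K$ is
$\rho_\K(G)=\rk_\K(A_G+I)$. Throughout, $J$ and $\one$ are all-ones matrices
and vectors, $\|\cdot\|$ is the Euclidean norm, and
$\langle M,Z\rangle=\tr(M^\T Z)$. The symbol $[P]$ is $1$ if the
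statement $P$ holds and $0$ otherwise.

The problem grew out of the log-rank conjecture of Lov\'asz and
Saks~\cite{LovaszSaks}. It also refines the classical Ramsey problem,
because $\rho_\K(G)$ is at least the independence number of $G$.
Beniamini et al.\ found graphs of order $n$ with clique number at most $41$
and real complement rank $O(n^{1-c})$ for some $c>0$. They asked whether
triangle-free graphs can achieve a bound of this form. Bamberg et
al.~\cite{BBIR} reached $(1/4+o(1))n$ for infinitely many orders, and Lu,
Wu and Zhou~\cite{LWZ} answered the question with the exponent $3/4$.

Their theorem involves two further parameters. The Lov\'asz
number~\cite{Lovasz} is
\[
 \vartheta(G)=\max\{\langle J,Z\rangle:\ Z\succeq0,\ \tr Z=1,\
       Z_{uu'}=0\text{ for every edge }uu'\},
\]
where $Z\succeq0$ means that $Z$ is real, symmetric and positive
semidefinite. The minimum semidefinite rank $\msr(G)$ is the least rank of
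a matrix $M\succeq0$ that has unit diagonal and vanishes at all pairs of
distinct nonadjacent vertices. The entries of $M$ at edges are unrestricted.

\begin{theorem}[The Lu--Wu--Zhou theorem]\label{thm:main}
Let $C_*=4(2/3)^{3/4}$. There are triangle-free graphs $H_1,H_2,\ldots$,
with $H_n$ of order $n$, that have the following properties.
\begin{enumerate}
\item[\rm(a)] $\rho_\K(H_n)\le3n^{3/4}$ for all $n$ and all fields $\K$.
\item[\rm(b)] $\msr(H_n)=\lceil n/2\rceil$ for all $n$.
\item[\rm(c)] $H_n$ is Hamiltonian for all $n\ge916$.
\item[\rm(d)] As $n\to\infty$, with an error term independent of $\K$,
\[
 \rho_\K(H_n)=(C_*+o(1))n^{3/4},\qquad
 \vartheta(H_n)=\bigl(\tfrac12(3/2)^{1/8}+o(1)\bigr)n^{7/8}.
\]
\end{enumerate}
\end{theorem}

This is \cite[Theorem~1.2]{LWZ}, except that the threshold in (c) is now
explicit. Our contribution is the proof.

The underlying construction is not ours. The directed graph on flags and
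its low-rank factorization are due to Codenotti, Pudl\'ak and
Resta~\cite{CPR}. The ordered lift and its rank bounds are due to Lu et
al.~\cite{LWZ}, who prove their theorem with affine planes and use
projective planes as extremal examples. We also follow them in placing
$H_n$ between two lifts and in the use of prime gaps. Three parts of the
argument are different.

The first is the Lov\'asz number. In \cite{LWZ} it is estimated through
arc transitivity, a decomposition into two-dimensional spectral blocks, and
a Toeplitz dual matrix whose Fourier symbol is tested on each block. Our
lower bound is one explicit matrix. For the upper bound we keep their plan
of weighting an edge by the distance between its layers, but we take the
weights from van der Corput's inequality. The verification then reduces to
Cauchy--Schwarz.

The second concerns matchings and Hamilton cycles. The original proof uses
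Witte's theorem on Cayley digraphs~\cite{Witte} for the matchings, and a
separate cycle written in coordinates for the prescribed orders. We obtain
both from an Euler tour and one zigzag pattern.

The third is the constant $3$ in (a). In \cite{LWZ} it requires a second
family of graphs, together with two special host graphs for
$1251\le n\le2400$. Here the graphs used for (d) also give (a) for every
$n\ge916$, once the order of the plane is suitably chosen.

Apart from textbook facts, we use only the prime number theorem and
Nagura's theorem~\cite{Nagura}, which states that for every $x\ge25$ there
is a prime $p$ with $x<p<6x/5$. Both are also used in \cite{LWZ}. We do not
reprove the other results of that paper, such as its exact affine ranks and
its finer estimates for $\vartheta$.

Section~2 defines the lifts and bounds their rank. Section~3 constructs
Hamiltonian graphs of prescribed order. Section~4 treats $\msr$ and
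$\vartheta$, chooses the plane, and completes the proof.

\section{Projective flags and ordered lifts}

From now on $q\ge5$ is an odd prime power, and
\[
 s=q+1,\qquad v=q^2+q+1=s^2-s+1,\qquad m=sv.
\]
Both $s$ and $m$ are even. The projective plane over $\mathbb F_q$ has $v$
points and $v$ lines, and two distinct points lie on exactly one common
line. Its point--line incidence graph $B$ is connected and $s$-regular.
The $m$ edges of $B$ are the \emph{flags}, written $(p,\ell)$ with
$p\in\ell$. For flags $e=(p,\ell)$ and $f=(p',\ell')$, define
\[
 e\to f\quad\Longleftrightarrow\quad
 p\in\ell',\quad p\ne p',\quad \ell\ne\ell'.
\]
Let $A$ be the $m\times m$ matrix with $A_{ef}=[e\to f]$. Given $e$, there
are $q$ choices for $\ell'$ and then $q$ choices for $p'$. The count for a
given $f$ is symmetric, so $A\one=A^\T\one=q^2\one$.

The \emph{ordered lift} $\Gamma(q,t)$ has the $mt$ vertices $(e,i)$, where
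$e$ is a flag and $1\le i\le t$. The vertices with a given $i$ form
\emph{layer} $i$. There are no edges inside a layer. For $i<j$, we join
$(e,i)$ to $(f,j)$ if and only if $e\to f$.

Let $N$ be the $v\times v$ matrix with $N_{p\ell}=[p\in\ell]$. Let $X$ and
$Y$ be the $m\times v$ matrices whose rows at $(p,\ell)$ are the indicator
vectors of $p$ and of $\ell$, respectively, and put $C=[X\ \ Y]$. Then
\[
 X^\T X=Y^\T Y=sI,\qquad X^\T Y=N,\qquad NN^\T=qI+J.
\]
For $e=(p,\ell)$ and $f=(p',\ell')$ we have
\[
 [e\to f]-[e=f]=[p\in\ell']-[p=p']-[\ell=\ell'].
\]
Indeed, both sides are $-1$ if $e=f$, both are $0$ if the flags share just
a point or just a line, and both are $[p\in\ell']$ otherwise. In matrix form
this is the factorization of Codenotti et al.~\cite{CPR}:
\begin{equation}\label{eq:factor}
 A-I=XNY^\T-CC^\T=CQC^\T,\qquad
 Q=\begin{pmatrix}-I&N\\0&-I\end{pmatrix}.
\end{equation}

The next statement, and the use of row differences in its proof, come from
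\cite[Section~2]{LWZ}. One row reduction gives both bounds.

\begin{proposition}[Triangles and rank]\label{prop:rank}
For $t\ge3$, the graph $\Gamma(q,t)$ is triangle-free, and over every
field $\K$,
\[
 m+(t-2)(2v-2)\le\rho_\K(\Gamma(q,t))\le m+2v(t-1).
\]
\end{proposition}

\begin{proof}
List the vertices of a triangle by increasing layer, and let
$e_i=(p_i,\ell_i)$ be their flags. Then $e_1\to e_2$, $e_1\to e_3$ and
$e_2\to e_3$. So the distinct points $p_1,p_2$ both lie on the distinct
lines $\ell_2,\ell_3$, which is impossible.

The matrix $A_{\Gamma(q,t)}+I$ has blocks $I$ on the diagonal, $A$ above it
and $A^\T$ below it. Put $L=A-I$. For $i=1,\ldots,t-1$ in turn, subtract
block row $i+1$ from block row $i$. The result is
\[
 \begin{pmatrix}
 -L^\T&L&&\\
 &\ddots&\ddots&\\
 &&-L^\T&L\\
 A^\T&\cdots&A^\T&I
 \end{pmatrix}.
\]
By \eqref{eq:factor}, the columns of $L$ and $L^\T$ lie in the column space
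of $C$. Hence each of the first $t-1$ block rows has rank at most $2v$.
The last has rank $m$, and the upper bound follows.

Now delete block row $t-1$ and block column $t-1$. What remains has the
form $\left(\begin{smallmatrix}U&0\\ *&I\end{smallmatrix}\right)$, where $U$
is block upper triangular with $t-2$ diagonal blocks $-L^\T$. Its rank is
at least $m+(t-2)\rk_\K L$. A vector $(a,b)$ in the kernel of $C$ satisfies
$a_p=-b_\ell$ for every flag $(p,\ell)$. As $B$ is connected, this kernel
has dimension one, so $\rk_\K C=2v-1$. Since $Q$ is invertible over $\K$,
Sylvester's rank inequality gives $\rk_\K L\ge2(2v-1)-2v=2v-2$.
\end{proof}

\section{Hamilton cycles and prescribed orders}

We first find a closed walk in $B$ that uses every edge once in each
direction and never reverses a step immediately. Thomassen~\cite{Thomassen}
studied such walks in general graphs. Only the easy Eulerian case is needed
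here.

\begin{lemma}[A directed cycle through all flags]\label{lem:euler}
The flags can be listed so that, with $k=m/2$,
\[
 e_1\to f_1\to e_2\to f_2\to\cdots\to e_k\to f_k\to e_1.
\]
\end{lemma}

\begin{proof}
The graph $B$ is connected and has even degree $s\ge6$. It therefore has an
Euler tour, and this tour visits its initial vertex more than once. Cut the
tour there into two edge-disjoint closed trails $S$ and $T$. Consider the
closed walk $S\,T\,S^{-1}T^{-1}$, where the inverse denotes reversal. It
traverses each edge once in each direction. Any two cyclically consecutive
edges are distinct, because they either lie in the same trail or come one
from $S$ and one from $T$.

Write the walk cyclically as $\ell_1,p_1,\ell_2,p_2,\ldots,\ell_m,p_m$.
The pairs $(p_i,\ell_i)$ are its steps from a line to a point, so they
list each flag once. We have $p_i\in\ell_{i+1}$, and distinctness of
consecutive edges gives $\ell_i\ne\ell_{i+1}$ and $p_i\ne p_{i+1}$. Thus
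$(p_i,\ell_i)\to(p_{i+1},\ell_{i+1})$ for all $i$ modulo $m$.
\end{proof}

To handle odd orders we shall subdivide one edge. Its effect is controlled
by two standard facts. If $G$ has at least two vertices and $u$ is one of
them, then
\begin{equation}\label{eq:delete}
 0\le\rho_\K(G)-\rho_\K(G-u)\le2,\qquad
 0\le\vartheta(G)-\vartheta(G-u)\le1.
\end{equation}
The first holds because one row and one column are deleted. For the second,
a feasible matrix for $G-u$ extends by zeros to one for $G$. Conversely,
write a feasible $Z$ for $G$ as the Gram matrix of vectors $z_x$. The
triangle inequality and Cauchy--Schwarz give
\[
 \langle J,Z\rangle^{1/2}=\Bigl\|\sum_x z_x\Bigr\|
 \le\sqrt{\vartheta(G-u)\,(1-\|z_u\|^2)}+\|z_u\|
 \le\sqrt{\vartheta(G-u)+1}.
\]

\begin{proposition}[Hamiltonian graphs between two lifts]\label{prop:orders}
Let $n\ge3m$, and put $t_-=\lfloor n/m\rfloor$ and $t_+=\lceil n/m\rceil$.
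There is a triangle-free Hamiltonian graph $H=H(q,n)$ of order $n$ such
that, over every field $\K$,
\begin{align*}
 \rho_\K(\Gamma(q,t_-))-2&\le\rho_\K(H)\le\rho_\K(\Gamma(q,t_+))+4,\\
 \vartheta(\Gamma(q,t_-))-2&\le\vartheta(H)\le\vartheta(\Gamma(q,t_+))+2.
\end{align*}
In particular, $\rho_\K(H)\le m+2n/s+4$.
\end{proposition}

\begin{proof}
Put $n'=2\lfloor n/2\rfloor$. Since $m=2k$ is even, $mt_-\le n'\le mt_+$.
We can therefore choose $t_1,\ldots,t_k\in\{t_-,t_+\}$ with sum $n'/2$, and
all of them are at least $3$. In the notation of Lemma~\ref{lem:euler}, let
$G$ be the subgraph of $\Gamma(q,t_+)$ induced by the $n'$ vertices
\[
 (e_j,i),\ (f_j,i)\qquad(1\le j\le k,\ 1\le i\le t_j).
\]
It contains $\Gamma(q,t_-)$ as an induced subgraph.

Since $e_j\to f_j$, the graph $G$ contains the zigzag path
\[
 (e_j,t_j-1),\ (f_j,t_j),\ (e_j,t_j-2),\ (f_j,t_j-1),\ \ldots,\
 (e_j,1),\ (f_j,2).
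\]
This path visits all copies of $e_j$ and $f_j$ in $G$ except $(e_j,t_j)$
and $(f_j,1)$. Since $f_j\to e_{j+1}$ and $t_{j+1}\ge3$, the path
\[
 (f_j,2),\ (e_{j+1},t_{j+1}),\ (f_j,1),\ (e_{j+1},t_{j+1}-1)
\]
leads from the end of zigzag $j$ to the start of zigzag $j+1$, with indices
modulo $k$. These $k$ links pass once through each omitted vertex. Together
with the zigzags they form a Hamilton cycle of $G$.

If $n$ is even, take $H=G$. If $n$ is odd, obtain $H$ by subdividing an edge
$uu'$ of the Hamilton cycle with a new vertex $z$. Then $H$ is still
Hamiltonian and triangle-free, and $H-u-z=G-u$. In both cases the displayed
bounds follow from \eqref{eq:delete}. The last assertion follows from
Proposition~\ref{prop:rank}, because $2v(t_+-1)\le2vn/m=2n/s$.
\end{proof}

\section{Graph parameters and the choice of plane}

The lower bound in the next lemma is Rosenfeld's theorem~\cite{Rosenfeld}.
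The argument by traces is also known; see Pudl\'ak~\cite{Pudlak} and
Deaett~\cite{Deaett}.

\begin{lemma}[Semidefinite rank]\label{lem:msr}
If a triangle-free graph $G$ of order $n$ has a matching with
$\lfloor n/2\rfloor$ edges, then $\msr(G)=\lceil n/2\rceil$.
\end{lemma}

\begin{proof}
For the upper bound, add $I$ to the adjacency matrix of the matching.
Conversely, let $M$ be admissible in the definition of $\msr(G)$, and put
$R=M-I$. The matrix $R$ is supported on the edges of a triangle-free graph,
so $\tr R=\tr R^3=0$. Its eigenvalues are at least $-1$, and $n-\rk M$ of
them equal $-1$. The polynomial $x^3-3x+2=(x-1)^2(x+2)$ is nonnegative for
$x\ge-1$ and equals $4$ at $-1$. Hence
$2n=\tr(R^3-3R+2I)\ge4(n-\rk M)$, that is, $\rk M\ge n/2$.
\end{proof}

\subsection*{Two bounds for the Lov\'asz number}

Write $\bar x=\one^\T x$ for the sum of the entries of a real vector $x$.
The matrix $N_0=N-\frac svJ$ satisfies $N_0N_0^\T=qI-\frac qvJ$, so its
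operator norm is at most $\sqrt q$. This gives the usual mixing inequality
for the plane:
\begin{equation}\label{eq:mix}
 2\Bigl|a^\T Nb-\frac sv\,\bar a\,\bar b\Bigr|
 \le\sqrt q\,\bigl(\|a\|^2+\|b\|^2\bigr)\qquad(a,b\in\mathbb R^v).
\end{equation}
We shall apply it to vectors $X^\T x$ and $Y^\T x$, each of which has entry
sum $\bar x$.

\begin{proposition}[Theta of a lift]\label{prop:theta}
Uniformly for $t\ge q$,
\[
 \vartheta(\Gamma(q,t))=\bigl(1+O(q^{-1/4})\bigr)\frac{mt}{2\sqrt q}.
\]
\end{proposition}

\begin{proof}
\emph{Lower bound.} Let $M=J+\sqrt q\,CC^\T-XNY^\T-YN^\T X^\T$. Its entry
at the flags $e=(p,\ell)$ and $f=(p',\ell')$ is
\[
 M_{ef}=1+\sqrt q\,\bigl([p=p']+[\ell=\ell']\bigr)-[p\in\ell']-[p'\in\ell].
\]
Thus $M_{ee}=2\sqrt q-1$. If $e\to f$, then $p'\notin\ell$, since otherwise
$p$ and $p'$ would lie on two common lines; so $M_{ef}=M_{fe}=0$. By
\eqref{eq:mix} with $a=X^\T x$ and $b=Y^\T x$,
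\[
 x^\T Mx=\bar x^2+\sqrt q\,\bigl(\|a\|^2+\|b\|^2\bigr)-2a^\T Nb
 \ge(1-2s/v)\,\bar x^2\ge0.
\]
The $t\times t$ block matrix with every block equal to $M$ is therefore
positive semidefinite and vanishes on the edges of $\Gamma(q,t)$. Its entry
sum is at least $(1-2s/v)m^2t^2$. Dividing by its trace, we obtain
\[
 \vartheta(\Gamma(q,t))\ge\frac{(1-2s/v)\,mt}{2\sqrt q-1}.
\]

\emph{Upper bound.} We begin with an estimate for $A$ on $\one^\perp$. Put
$\lambda=s+\sqrt q$. Let $\bar y=0$, and write $a=X^\T y$, $b=Y^\T y$ and
$u=(a,b)=C^\T y$. By \eqref{eq:mix},
$\|Cu\|^2=s\|u\|^2+2a^\T Nb\le\lambda\|u\|^2$. Hence
$\|u\|^2=y^\T Cu\le\sqrt\lambda\,\|y\|\,\|u\|$, and so
\begin{equation}\label{eq:ends}
 \|C^\T y\|^2=\|X^\T y\|^2+\|Y^\T y\|^2\le\lambda\|y\|^2
 \qquad(\bar y=0).
\end{equation}
Define
\[
 g(y)=\sqrt q\,\|X^\T y\|^2+(\lambda+1)\|y\|^2,\qquad
 h(y)=\sqrt q\,\|Y^\T y\|^2+(\lambda+1)\|y\|^2,
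\]
and put $\mu=\lambda\sqrt q+2\lambda+2=q^{3/2}+O(q)$. By \eqref{eq:factor},
\[
 y^\T Az=(X^\T y)^\T N(Y^\T z)-(C^\T y)^\T(C^\T z)+y^\T z.
\]
Apply \eqref{eq:mix} to the first term, and Cauchy--Schwarz and
\eqref{eq:ends} to the others. For $\bar y=\bar z=0$ this yields the first
of the following inequalities, and \eqref{eq:ends} yields the second:
\begin{equation}\label{eq:cost}
 2y^\T Az\ge-g(y)-h(z),\qquad g(y)+h(y)\le\mu\|y\|^2.
\end{equation}

Next let $w=\lceil q^{3/4}\rceil$ and $\kappa_{ij}=\max\{w-|i-j|,0\}$. Let
$W$ be the adjacency matrix of $\Gamma(q,t)$ in which the edges between
layers $i$ and $j$ have weight $\kappa_{ij}$. Split a vector
$x\in\mathbb R^{mt}$ into layers $x_1,\ldots,x_t$, and write
$x_i=(c_i/m)\one+y_i$ with $c_i=\bar x_i$ and $\bar y_i=0$. Since
$A\one=A^\T\one=q^2\one$,
\[
 x^\T Wx=\frac{q^2}{m}\sum_{i<j}2\kappa_{ij}c_ic_j
        +\sum_{i<j}2\kappa_{ij}\,y_i^\T Ay_j.
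\]

The first sum is handled as in the proof of van der Corput's
inequality~\cite[Chapter~1]{KN}. Call a set of $w$ consecutive integers
that meets $\{1,\ldots,t\}$ a \emph{window}. There are fewer than $t+w$
windows, and exactly $\kappa_{ij}$ of them contain both $i$ and $j$. Put
$c_i=0$ for $i\notin\{1,\ldots,t\}$. Two applications of Cauchy--Schwarz give
\[
 \sum_{i<j}2\kappa_{ij}c_ic_j
 =\sum_{\text{windows }U}\Bigl(\sum_{i\in U}c_i\Bigr)^2-w\sum_ic_i^2
 \ge\frac{w^2\bar x^2}{t+w}-wm\|x\|^2.
\]
For the second sum, note that $\sum_{j>i}\kappa_{ij}$ and
$\sum_{j<i}\kappa_{ij}$ are both at most $w^2/2$ for every $i$. Thus
\eqref{eq:cost} gives
\[
 \sum_{i<j}2\kappa_{ij}\,y_i^\T Ay_j
 \ge-\frac{w^2}{2}\sum_i\bigl(g(y_i)+h(y_i)\bigr)
 \ge-\frac{w^2\mu}{2}\|x\|^2.
\]
Altogether, for every $x$,
\[
 x^\T Wx\ge\frac{q^2w^2}{m(t+w)}\,\bar x^2
   -\Bigl(q^2w+\frac{w^2\mu}{2}\Bigr)\|x\|^2.
\]

Write a feasible matrix $Z$ for $\vartheta(\Gamma(q,t))$ as a sum of
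matrices $xx^\T$, and add the corresponding inequalities. The left side
becomes $\langle W,Z\rangle=0$, because $W$ is supported on edges. On the
right, $\bar x^2$ sums to $\langle J,Z\rangle$ and $\|x\|^2$ sums to
$\tr Z=1$. Therefore
\[
 \vartheta(\Gamma(q,t))\le m(t+w)\Bigl(\frac1w+\frac{\mu}{2q^2}\Bigr)
 =\bigl(1+O(q^{-1/4})\bigr)\frac{mt}{2\sqrt q}.\qedhere
\]
\end{proof}

\subsection*{The order of the plane}

One numerical estimate remains. It gives the constant $3$ for all orders
that a matching does not cover.

\begin{lemma}[A suitable plane for each order]\label{lem:choice}
For every $n\ge916$ there is an odd prime power $q\ge5$ with $n\ge3m$ and
$m+2n/s+4\le3n^{3/4}$.
\end{lemma}

\begin{proof}
Put $r=n^{1/4}$, so that $r>11/2$. Choose consecutive odd prime powers
$q<q'$ with $q+\frac12\le r<q'+\frac12$. Then $s\ge6$ and
$n\ge(s-\frac12)^4\ge s^4-2s^3>3m$.

The odd prime powers from $5$ to $25$ are $5,7,9,11,13,17,19,23,25$. This
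list, together with Nagura's theorem for $q\ge25$, shows that
$q'+\frac12\le\frac65s$ unless $q\in\{5,13\}$. In these two cases
$q'+\frac12=\frac54s$.

We must prove $\varphi(r)\ge m+4$, where $\varphi(x)=3x^3-2x^4/s$. Put
$\beta=s^3-\frac12s^2-s$. Since $s\ge6$, we have
$m+4=s^3-s^2+s+4\le\beta$. For $x>0$ the function $\varphi$ first increases
and then decreases, so it suffices to compare it with $\beta$ at the
endpoints of an interval containing $r$:
\begin{align*}
 \varphi(s-\tfrac12)&=s^3-\tfrac12s^2-\tfrac34s+\tfrac58-\tfrac1{8s}>\beta,\\
 \varphi(\tfrac65s)&=\tfrac{648}{625}s^3>\beta,\\
 \varphi(\tfrac54s)&=s^3-\tfrac3{128}s^3>\beta\qquad(s\le14).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $n\to\infty$, and let $q$ be the least prime that is at least
$(2n/3)^{1/4}$. By the prime number theorem, $q\sim(2n/3)^{1/4}$. Hence
$m\sim q^3$, $v\sim q^2$ and $t_\pm\sim\frac32q$. In particular, $n\ge3m$
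and $t_-\ge q$ for large $n$. Propositions~\ref{prop:rank},
\ref{prop:orders} and~\ref{prop:theta} give
\begin{align*}
 \rho_\K(H(q,n))&=(4+o(1))q^3=(C_*+o(1))n^{3/4},\\
 \vartheta(H(q,n))&=(1+o(1))\frac{n}{2\sqrt q}
   =\bigl(\tfrac12(3/2)^{1/8}+o(1)\bigr)n^{7/8}.
\end{align*}
Neither the graphs nor the bounds used depend on $\K$. Since
$C_*^4=2048/27<81$, there is an $n_0\ge916$ such that these graphs satisfy
(a) for all $n\ge n_0$. Take them as $H_n$ in this range. This proves (d).

For $916\le n<n_0$, take $H_n=H(q,n)$ with $q$ from Lemma~\ref{lem:choice}.
Proposition~\ref{prop:orders} gives (a) for these orders, and (c) for all
$n\ge916$.

For $n\le915$, let $H_n$ consist of $\lfloor n/2\rfloor$ disjoint edges,
plus an isolated vertex if $n$ is odd. Its complement rank is
$\lceil n/2\rceil$ over every field. This equals $1$ for $n\le2$. For
$3\le n\le915$, we have $n^{1/4}<11/2$, and therefore
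$\lceil n/2\rceil\le\frac{11}4n^{3/4}+\frac12\le3n^{3/4}$.

Finally, every $H_n$ is triangle-free and contains a matching with
$\lfloor n/2\rfloor$ edges, so Lemma~\ref{lem:msr} gives (b).
\end{proof}

\end{document}
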